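# Steiner Tree on unit disk graphs: a short proof of the $n^{O(\sqrt{t+k})}$ bound, in polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhore, Carmi, Kolay and Zehavi proved that Steiner Tree with $t$ terminals and at most $k$ Steiner vertices can be solved in time $n^{O(\sqrt{t+k})}$ on unit disk graphs, and more generally on clique-grid graphs. We give a short proof that uses no external results. It consists of a local certificate of connectivity, an averaging argument and one recurrence. The algorithm is a plain recursion, so it also runs in polynomial space.

## 1. Introduction

An instance of **Steiner Tree** consists of an $n$-vertex graph $G$, a set $R$ of $t$ terminals, and an integer $k\ge0$. A *solution* is a tree in $G$ that contains $R$ and at most $k$ other vertices.

Call the points of $\mathbb Z^2$ *cells*. Following [3], a *clique-grid graph* is a graph $G$ given with a map $f\colon V(G)\to\mathbb Z^2$ such that:

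1. the vertices in any one cell form a clique;
2. the cells of adjacent vertices differ by at most $2$ in each coordinate.

A unit disk graph is a clique-grid graph: send the disk of radius $1$ centred at $(x,y)$ to the cell $(\lfloor x\rfloor,\lfloor y\rfloor)$. As in [1, 2, 3], the disks or the map $f$ are part of the input.

**Theorem 1.** *Steiner Tree on clique-grid graphs, and hence on unit disk graphs, can be solved deterministically in time $n^{O(\sqrt{t+k})}$ and polynomial space.*

### Previous results

The time bound is the main theorem of Bhore, Carmi, Kolay and Zehavi [1, Theorem 1], who also prove it for clique-grid graphs. Their proof follows the method of Fomin et al. [3] and has four stages:

- Two exchange arguments bound the number of Steiner vertices per cell.
- Shifting produces a family of instances of an exact-size variant of the problem.
- Each instance is given a nice clique path decomposition.
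- A dynamic program over that decomposition maintains partitions of the selected vertices into components.

The other results of [1], a $2^{O(k)}n^{O(1)}$ algorithm and two hardness results, are independent of this theorem and are not treated here.

Bhore, Esmer, Marx and Węgrzycki [2] obtained the better bound $n^{O(\sqrt t)}$ for disks, axis-parallel squares and similarly sized fat polygons. Their proof translates the problem to planar graphs, analyses the structure of minimal solutions, and applies the Voronoi separators of Marx and Pilipczuk [4]. They also show that the Exponential Time Hypothesis excludes the running times $2^{o(t+k)}n^{O(1)}$ and $n^{o(\sqrt{t+k}/\log(t+k))}$ for unit disks. These two are the only earlier proofs of the time bound known to me.

In terms of $n$ alone, de Berg et al. [5] solve the problem in time $2^{O(n^{1-1/d})}$ for similarly sized fat objects in $\mathbb R^d$. Fomin, Golovach, Inamdar and Saurabh [6] achieve that time in polynomial space with a randomized algorithm.

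### What is new

The main contribution is the simpler proof. We keep just one tree edge per cell and label it with its depth. Each cell can then check its own part of the solution. Once the labelled edges crossing a cut are guessed, the pieces are independent and their costs add.

This removes the exchange arguments, the auxiliary problem, the path decompositions and the dynamic program over partitions used in [1]. None of the planar machinery of [2] is needed, though we do not recover its bound $n^{O(\sqrt t)}$.

The proof also gives two things beyond [1]. The space is polynomial, whereas [1] stores tables of size $n^{O(\sqrt{t+k})}$. The argument also works in every fixed dimension (Section 3).

The ingredients have classical sources. Labels that decrease towards a root appear in the Miller–Tucker–Zemlin constraints [7] and in proof labelling schemes for spanning trees [8]. Shifted grids are due to Hochbaum and Maass [9], and shifted recursive dissections to Arora [10]. Guessing the part of a solution that meets a shifted grid is also a step in [1, 3].

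## 2. Proof of Theorem 1

We may assume $t\ge2$ and $k\le n-t$. Put $N=t+k$, so $2\le N\le n$. A solution is then a tree on at most $N$ vertices that contains $R$.

Fix a terminal $r$ and translate $f$ so that $f(r)=(0,0)$. Every solution lies in the square of cells
$$Q_0=\{-2N,\dots,2N-1\}^2 .$$
If a terminal lies outside $Q_0$, answer no. Otherwise delete all vertices outside $Q_0$. The letter $n$ still denotes the original number of vertices.

### 2.1 A local certificate

A *link* is a triple $(u,v,i)$ with $uv\in E(G)$, $f(u)\ne f(v)$ and $i\in\{1,\dots,N\}$. It has *ends* $u,v$ and *rank* $i$. It *leaves* the cell $f(u)$ and *enters* the cell $f(v)$. There are fewer than $n^3$ links. A set of links is *sparse* if it has at most $N$ members and no two of them leave the same cell.

For a set $F$ of links, let $W(F)$ consist of the terminals and the ends of the links in $F$. A cell $c$ is *satisfied* by $F$ if at least one of the following holds:

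- $c=f(r)$;
- $c$ contains no vertex of $W(F)$;
- some link of $F$ leaves $c$ and has smaller rank than every link of $F$ entering $c$.

Let $w_c(F)$ be the number of vertices of $W(F)$ in $c$ if $c$ is satisfied, and $\infty$ otherwise. **This value depends only on the links of $F$ that enter or leave $c$.** For a set $Q$ of cells, put $w_Q(F)=\sum_{c\in Q}w_c(F)$.

**Lemma 2.**

(a) *If $w_{Q_0}(F)\le N$ for some set $F$ of links, then there is a solution.*

(b) *If there is a solution, then $w_{Q_0}(F)\le N$ for some sparse set $F$.*

*Proof.* (a) Every cell is satisfied and $|W(F)|\le N$. Start in any cell containing a vertex of $W(F)$. While the current cell is not $f(r)$, follow a link of $F$ of least rank leaving it. Since the cells are satisfied, such a link exists and the successive ranks strictly decrease. So we reach $f(r)$. As cells are cliques, $G[W(F)]$ is connected, and any spanning tree of it is a solution.

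(b) Root a solution $T$ at $r$. In each cell $c\neq f(r)$ that meets $T$, choose a vertex $u$ of $T$ of least depth, and put
$$\bigl(u,\ \operatorname{parent}(u),\ \operatorname{depth}(u)\bigr)$$
into $F$. This is a link, because the parent has smaller depth and so lies outside $c$. The set $F$ is sparse, and $W(F)\subseteq V(T)$.

If a link of $F$ of rank $i$ enters such a cell $c$, then $c$ contains a vertex of depth $i-1$. The link leaving $c$ therefore has rank at most $i-1$. So every cell is satisfied, and $w_{Q_0}(F)=|W(F)|\le N$. ∎

### 2.2 A split that cuts few links

A link is *inside* a set $Q$ of cells if both its ends lie in cells of $Q$. Write $F[Q]$ for the set of links of $F$ inside $Q$.

Let $a\ge2$ be a power of two, and suppose $Q$ fits in a square of $a\times a$ cells. For $z\in\{0,\dots,a/2-1\}$, the *$z$-split* of $Q$ groups its cells $(x,y)$ by the value of
$$\left(\left\lfloor \frac{x+z}{a/2}\right\rfloor,\ \left\lfloor \frac{y+z}{a/2}\right\rfloor\right).$$
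There are at most nine parts, and each fits in a square of side $a/2$. The split *cuts* a link inside $Q$ if the ends of the link lie in different parts. Put
$$s(a)=8\min(a,\,N/a).$$

**Lemma 3.** *If $F$ is sparse, then some $z$-split of $Q$ cuts at most $s(a)$ links of $F[Q]$.*

*Proof.* Sparsity gives $|F[Q]|\le\min(a^2,N)$. A link crosses at most two boundaries between consecutive columns and at most two between consecutive rows. Each such boundary is used by just one value of $z$, so the link is cut by at most four of the $a/2$ splits. The average split therefore cuts at most $4\min(a^2,N)/(a/2)=s(a)$ links of $F[Q]$. ∎

### 2.3 The algorithm

Let $a$ be a power of two, let $Q$ fit in an $a\times a$ square, and let $B$ be a set of links (those guessed so far). Define $A(Q,1,B)=w_Q(B)$, and for $a\ge 2$ define
$$
A(Q,a,B)=\min_{z,\,C}\ \sum_{j} A(Q_j,\ a/2,\ B\cup C). \tag{1}
$$
Here $z$ ranges over $\{0,\dots,a/2-1\}$, the sets $Q_1,Q_2,\dots$ are the parts of the $z$-split of $Q$, and $C$ ranges over all sets of at most $s(a)$ links cut by that split.

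Let $L$ be the power of two with $4N\le L<8N$.

> **Algorithm.** Evaluate $A(Q_0,L,\emptyset)$ by direct recursion. Answer yes if and only if the value is at most $N$.

**Lemma 4.**

(a) *$A(Q,a,B)=w_Q(B\cup X)$ for some set $X$ of links inside $Q$.*

(b) *$A(Q,a,B)\le w_Q(B\cup F[Q])$ for every sparse set $F$.*

*Proof.* We use induction on $a$. If $a=1$, no link is inside $Q$ and both claims hold.

Let $a\ge2$. A link inside one part of a split does not affect $w_c$ for a cell $c$ in another part. Hence, whenever each $X_j$ is a set of links inside $Q_j$,
$$
\sum_j w_{Q_j}(B\cup C\cup X_j)=w_Q\Bigl(B\cup C\cup\bigcup_j X_j\Bigr). \tag{2}
$$

(a) Take $z$ and $C$ attaining the minimum in (1), and take the sets $X_j$ given by induction. By (2), the set $X=C\cup\bigcup_jX_j$ works.

(b) Take $z$ from Lemma 3, and let $C$ be the set of links of $F[Q]$ cut by the $z$-split. This choice is allowed in (1), and $F[Q]=C\cup\bigcup_jF[Q_j]$. By induction and (2),
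$$
A(Q,a,B)\le\sum_j w_{Q_j}\bigl(B\cup C\cup F[Q_j]\bigr)=w_Q\bigl(B\cup F[Q]\bigr). \qquad ∎
$$

**Correctness.** If the algorithm answers yes, Lemmas 4(a) and 2(a) give a solution. If there is a solution, Lemmas 2(b) and 4(b) show that the algorithm answers yes. To output a tree, return the set $X$ of Lemma 4(a) along with each value, and take a spanning tree of $G[W(X)]$ at the end.

**Time.** For $2\le a\le L$ we have $a<8N\le 8n$, and hence $s(a)\ge1$. A call with side $a$ thus makes at most
$$9\cdot(a/2)\cdot n^{3s(a)}=n^{O(s(a))}$$
calls with side $a/2$, with polynomial work for each. Multiplying over the levels $a=2,4,\dots,L$, the total time is $n^{O(\sum_a s(a))}$. Since $a$ runs over powers of two, the exponent is bounded by two geometric series:
$$
\sum_a s(a)\ \le\ 8\sum_{a\le\sqrt N}a\ +\ 8\sum_{a>\sqrt N}\frac Na\ \le\ 16\sqrt N+16\sqrt N .
$$
So the time is $n^{O(\sqrt N)}=n^{O(\sqrt{t+k})}$.

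**Space.** The recursion has depth $\log_2L$. Each active call stores only its arguments, its current choice of $z$, $C$ and $j$, a partial sum, and the best result so far. The space is therefore polynomial.

This proves Theorem 1. ∎

## 3. Higher dimensions and bounded ratio of radii

**Theorem 5.** *Fix integers $d\ge2$ and $\Delta\ge1$. Suppose $G$ is given with a map $f\colon V(G)\to\mathbb Z^d$ such that each cell is a clique and the cells of adjacent vertices differ by at most $\Delta$ in each coordinate. Then Steiner Tree on $G$ can be solved in time $n^{O((t+k)^{1-1/d})}$ and polynomial space.*

*Proof.* Take $Q_0=\{-\Delta N,\dots,\Delta N-1\}^d$, and let $L$ be the power of two with $2\Delta N\le L<4\Delta N$. Define the $z$-split by the same formula in all $d$ coordinates. It has at most $3^d$ parts.

A sparse set has at most $\min(a^d,N)$ links inside a cube of side $a$, and each link is cut by at most $d\Delta$ of the $a/2$ splits. So Lemma 3 holds with
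$$s(a)=2d\Delta\min(a^{d-1},\,N/a),$$
which is at least $1$ for $2\le a\le L$. Lemmas 2 and 4 and the space bound are unchanged, and a call with side $a$ again makes $n^{O(s(a))}$ calls. Splitting the sum at $a=N^{1/d}$ gives $\sum_a s(a)\le 8d\Delta\,N^{1-1/d}$. ∎

Theorem 5 applies to intersection graphs of balls in $\mathbb R^d$ with radii in $[1,\rho]$, for fixed $\rho$. Send the ball centred at $(x_1,\dots,x_d)$ to the cell $(\lfloor dx_1\rfloor,\dots,\lfloor dx_d\rfloor)$. Centres in one cell are at distance at most $1$, so each cell is a clique. Centres of intersecting balls are at distance at most $2\rho$, so $\Delta=\lceil2\rho d\rceil$ works. The case $d=2$ gives the extension to disk graphs of bounded aspect ratio that is mentioned in [1].

## References

1. S. Bhore, P. Carmi, S. Kolay, M. Zehavi. Parameterized study of Steiner tree on unit disk graphs. *Algorithmica* 85 (2023), 133–152. Also SWAT 2020 and arXiv:2004.09220.
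2. S. Bhore, B. C. Esmer, D. Marx, K. Węgrzycki. On subexponential parameterized algorithms for Steiner tree on intersection graphs of geometric objects. arXiv:2511.07346, 2025.
3. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh, M. Zehavi. Finding, hitting and packing cycles in subexponential time on unit disk graphs. *Discrete & Computational Geometry* 62 (2019), 879–911.
4. D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. *ACM Transactions on Algorithms* 18 (2022).
5. M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, T. C. van der Zanden. A framework for Exponential-Time-Hypothesis-tight algorithms and lower bounds in geometric intersection graphs. *SIAM Journal on Computing* 49 (2020), 1291–1331.
6. F. V. Fomin, P. A. Golovach, T. Inamdar, S. Saurabh. ETH tight algorithms for geometric intersection graphs: now in polynomial space. arXiv:2107.06715, 2021.
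7. C. E. Miller, A. W. Tucker, R. A. Zemlin. Integer programming formulation of traveling salesman problems. *Journal of the ACM* 7 (1960), 326–329.
8. A. Korman, S. Kutten, D. Peleg. Proof labeling schemes. *Distributed Computing* 22 (2010), 215–233.
9. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM* 32 (1985), 130–136.
10. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *Journal of the ACM* 45 (1998), 753–782.
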